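\documentclass{article}

\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exm}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal D}

\begin{document}

\title{Every Minimum Period of an Ehrhart Quasi-polynomial from a Single Shear}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
McAllister and Woods proved that, whenever $d\ge 2$ and $s$ divides $\LL$, some $d$-dimensional rational polytope has denominator $\LL$ and an Ehrhart quasi-polynomial of minimum period $s$. We give a simpler proof. We shear an integral triangle by $(x,y)\mapsto(x,y+x/\LL)$. The vertical slices keep their integer lengths, so the number of lattice points in each dilate equals its area plus the number of lattice points on its lower edge. This one count gives every $s$, and it needs no dissection, no unimodular map, and no theorem of Ehrhart theory. It also shows that the polytope can always be a simplex. In addition, we shorten the proof of the same authors' characterization of the polygons whose Ehrhart quasi-polynomial is a polynomial.
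\end{abstract}

\section{Introduction}

A polytope $P\subset\R^d$ is \emph{rational} if its vertices lie in $\mathbb{Q}^d$, and \emph{integral} if they lie in $\Z^d$. The \emph{denominator} $\LL(P)$ of a rational polytope is the least common denominator of the coordinates of its vertices. For integers $n\ge 0$, put
\[
i_P(n)=\#\left(nP\cap\Z^d\right).
\]

A function is a \emph{quasi-polynomial with period $p$} if it agrees with a polynomial on each residue class modulo $p$. These $p$ polynomials are its \emph{constituents}. When they are pairwise distinct, $p$ is the minimum period. Indeed, if $q$ is any period, then the constituents for the classes $0$ and $q$ modulo $p$ each agree with one and the same polynomial at infinitely many multiples of $q$, so they coincide and $p\mid q$.

By a theorem of Ehrhart (\cite{ehrhart}), $i_P$ is a quasi-polynomial with period $\LL(P)$, and so it extends uniquely to a quasi-polynomial on $\Z$. For $P$ of dimension $d$, two further facts are classical (see \cite{stanley}, Section 4.6):
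\begin{enumerate}
\item Every constituent of $i_P$ has leading term $\operatorname{vol}(P)\,n^d$.
\item (Reciprocity, \cite{macdonald}) For $n\ge1$, the interior of $nP$ contains exactly $(-1)^d\,i_P(-n)$ lattice points.
\end{enumerate}
We will use Ehrhart's theorem and these facts only in Section \ref{sec:two}.

The minimum period of $i_P$ divides $\LL(P)$, and one speaks of \emph{period collapse} when it is a proper divisor. T.\,B. McAllister and K.\,M. Woods showed that a segment in $\R$ never exhibits period collapse (\cite{mw}, Theorem 2.1). Their main theorem (\cite{mw}, Theorem 2.2) says that in every higher dimension, every divisor of every denominator occurs as a minimum period. Their proof has three steps. First, the triangle with vertices $(0,0)$, $(1,\frac{\LL-1}{\LL})$, $(\LL,0)$ is shown to have period 1, by doubling it to a parallelogram and tiling the dilates with non-lattice translates of a half-open copy. Second, a rectangle is attached to produce a pentagon of period $s$. Third, a product with a cube raises the dimension.

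The simplest earlier treatment of the first step that we know is due to C.~Haase and McAllister (\cite{hm}, Example 2.1). They cut the triangle into a closed piece and a partly open piece, move the latter by an affine unimodular map, check that the pieces reassemble into an integral triangle, and apply Ehrhart's theorem to that triangle. Another proof, by sums over roots of unity, was given by D.~Cristofaro-Gardiner, T.\,X. Li, and R.\,P. Stanley (\cite{cls}). To reach an arbitrary minimum period from this triangle, one still needs the second step.

In Section \ref{sec:collapse} (Theorem \ref{main}), we replace the first two steps by a single count in a different triangle. Nothing is cut, reassembled, or attached, and there are no periodic terms to cancel. The denominator is read off from one vertex, and the period from the opposite edge. We keep the product with a cube from \cite{mw}. Because our polygon is a triangle for every $s$, we also obtain simplices in all dimensions (Corollary \ref{simplex}). In Section \ref{sec:two} (Theorem \ref{char}), we give a short proof of the characterization in \cite{mw} of polygons of period 1.

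The count rests on the fact that a half-open interval of integer length $\ell$ contains $\ell$ integers wherever it is placed. This fact has been used in the subject before. It gives irrational segments with polynomial counting functions in \cite{cls} (Section 2.3), and Q.-N. Le (\cite{le}, Sections 2 and 3) takes pyramids over such segments. Closest to our use, A.~Lis (\cite{lis}, Lemma 3.3) applies it slice by slice to show that a certain half-open triangle can be removed from a polygon without destroying period 1. What we add is the choice of a sheared triangle for which this fact yields the whole quasi-polynomial, with the denominator and the minimum period both prescribed.

\section{Period Collapse by Shearing}\label{sec:collapse}

\begin{thm}[McAllister--Woods]\label{main}
Let $d$, $\LL$, and $s$ be positive integers with $d\ge2$ and $s\mid\LL$. Then some $d$-dimensional rational polytope $P$ has denominator $\LL$, while $i_P$ has minimum period $s$.
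\end{thm}

\begin{proof}
Put $m=\LL+\LL/s$, an integer that is at least 2. Apply the shear $(x,y)\mapsto(x,y+x/\LL)$ to the triangle with vertices $(0,0)$, $(m,0)$, $(1,m-1)$. The image $T$ has vertices
\[
(0,0),\qquad \left(m,\tfrac{m}{\LL}\right),\qquad \left(1,\,m-1+\tfrac1\LL\right),
\]
so its denominator is $\LL$. For $0\le x\le mn$, the vertical slice of $nT$ over $x$ is
\[
\left[\tfrac{x}{\LL},\ \tfrac{x}{\LL}+\ell(x)\right],
\qquad\text{where }\ell(x)=\min\{(m-1)x,\ mn-x\}.
\]
If $x$ is an integer, then so is $\ell(x)$. The slice therefore contains $\ell(x)$ integers other than its lower endpoint, and that endpoint is an integer exactly when $\LL\mid x$. Hence
\begin{equation}\label{count}
i_T(n)=\sum_{x=0}^{mn}\ell(x)+\left\lfloor\frac{mn}{\LL}\right\rfloor+1
=\binom m2 n^2+n+\left\lfloor\frac ns\right\rfloor+1.
\end{equation}
Here the sum equals the area $\frac12\cdot mn\cdot(m-1)n$ under the graph of $\ell$ by the trapezoid rule, since $\ell$ is linear between consecutive integers and vanishes at $0$ and $mn$.

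The $d$-dimensional polytope $P=T\times[0,1]^{d-2}$ also has denominator $\LL$. For $0\le j<s$ and $n\equiv j\pmod s$, Equation \eqref{count} gives
\[
i_P(n)=(n+1)^{d-2}\left(\binom m2 n^2+n+\frac{n-j}{s}+1\right).
\]
These $s$ polynomials are pairwise distinct, so the minimum period is $s$.
\end{proof}

The case $d=2$, $s=1$ gives a triangle of any denominator whose counting function is a polynomial. Using pyramids in place of the cube gives a little more than the theorem asks.

\begin{cor}\label{simplex}
The polytope in Theorem \ref{main} can be chosen to be a simplex.
\end{cor}

\begin{proof}
For a rational polytope $Q\subset\R^k$, let $Q'\subset\R^{k+1}$ be the convex hull of $Q\times\{0\}$ and $(0,\dots,0,1)$. Then $\LL(Q')=\LL(Q)$, and slicing by the last coordinate gives
\[
i_{Q'}(n)=i_Q(0)+i_Q(1)+\dots+i_Q(n).
\]
Since $i_Q(n)=i_{Q'}(n)-i_{Q'}(n-1)$ for $n\ge1$, every period of $i_{Q'}$ is a period of $i_Q$. Conversely, if $p$ is a period of $i_Q$ and $0\le r<p$, then
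\[
i_{Q'}(qp+r)=i_{Q'}(r)+\sum_{a=0}^{q-1}\ \sum_{b=1}^{p} i_Q(ap+r+b).
\]
The inner sum is a polynomial in $a$, so the right side is a polynomial in $q$, and $p$ is a period of $i_{Q'}$. Thus passing from $Q$ to $Q'$ preserves both the denominator and the minimum period. Doing so $d-2$ times, starting from $T$, produces the required simplex.
\end{proof}

\section{Polygons of Period 1}\label{sec:two}

We turn to the description of all rational polygons $P$ for which $i_P$ is a polynomial (\cite{mw}, Theorem 3.1). Write $\partial_P(n)$ for the number of lattice points on the boundary of $nP$. As in \cite{mw}, the tool is reciprocity, which is also used to recover $i_P$ from its first few dilates in \cite{bohnert} (Section 2) and \cite{hhk} (Proposition 5.2). The only change from \cite{mw} is that the elimination among the coefficients of the constituents gives way to the remark that a linear function with two zeros vanishes.

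\begin{thm}[McAllister--Woods]\label{char}
For a rational polygon $P\subset\R^2$ of area $A$ and denominator $\LL$, put $g(n)=An^2+\frac12\partial_P(1)n+1$. The following conditions are equivalent:
\begin{enumerate}
\item $i_P$ is a polynomial;
\item $i_P=g$;
\item every integer $n\ge1$ satisfies
  \begin{enumerate}
  \item Pick's formula $i_P(n)=An^2+\frac12\partial_P(n)+1$, and
  \item $\partial_P(n)=n\,\partial_P(1)$;
  \end{enumerate}
\item every integer $n$ with $1\le n\le\LL$ satisfies 3a and 3b.
\end{enumerate}
\end{thm}

\begin{proof}
Let $n\ge1$. Reciprocity gives $i_P(n)-i_P(-n)=\partial_P(n)$, while $g(n)-g(-n)=n\,\partial_P(1)$. So 3b says that $i_P-g$ takes the same value at $n$ and at $-n$. Given 3b, condition 3a says that this value is 0. Thus 3a and 3b together hold at $n$ if and only if $i_P-g$ vanishes at both $n$ and $-n$. This proves $2\Rightarrow3$. The implications $3\Rightarrow4$ and $2\Rightarrow1$ are immediate.

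$4\Rightarrow2$. On each residue class modulo $\LL$, the function $i_P-g$ is a polynomial of degree at most 1. It has one zero in $\{1,\dots,\LL\}$ and another in $\{-\LL,\dots,-1\}$, so it vanishes on the whole class.

$1\Rightarrow2$. Now $i_P-g$ is a single polynomial of degree at most 1. It takes the same value at $1$ and $-1$, because 3b is a tautology for $n=1$. It is therefore constant, and its value at $0$ is $1-1=0$.
\end{proof}

\begin{exm}
The triangle $T$ with vertices $(0,0)$, $(2\LL,2)$, and $(1,2\LL-1+\frac1\LL)$.
\end{exm}

This is the case $s=1$ of our construction, and Equation \eqref{count} reads
\[
i_T(n)=\LL(2\LL-1)n^2+2n+1.
\]
By Theorem \ref{char}, $nT$ has exactly $4n$ boundary lattice points, whatever the denominator.

\begin{exm}
The triangle $P$ of \cite{mw}, with vertices $(0,0)$, $(1,\frac{\LL-1}{\LL})$, and $(\LL,0)$, where $\LL\ge2$.
\end{exm}

We did not need this triangle, but vertical slices handle it as well. For $0\le x\le\LL n$, the slice of $nP$ over $x$ is $[0,\ \min\{x,n\}-x/\LL]$. Therefore
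\begin{align*}
i_P(n)&=\sum_{x=0}^{\LL n}\left(\min\{x,n\}-\left\lceil\frac x\LL\right\rceil+1\right)\\
&=\binom{n+1}2+(\LL-1)n^2-\LL\binom{n+1}2+\LL n+1\\
&=\frac{\LL-1}2n^2+\frac{\LL+1}2n+1,
\end{align*}
which is the polynomial found in \cite{mw}.

\end{document}
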